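# Flavor instabilities at arbitrarily large neutrino densities in the multi-angle Line model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each spatial mode of a dense neutrino gas is usually expected to be flavor unstable only in a finite window of neutrino densities. Numerical work on the multi-angle neutrino Line model has placed this window at densities proportional to the wave number $k$. We solve the linear stability problem of this model analytically at large density and prove that the window need not close. For uniform emission within angles $\pm\vartheta_{\max}$, a mode of fixed $k$ is unstable at all sufficiently large densities if and only if the mass hierarchy is normal and $|k|\sin\vartheta_{\max}$ exceeds the vacuum oscillation frequency. This holds for any fixed ratio of matter to neutrino density. We derive the growth rate, which falls as a power of the density, and a Penrose-type criterion for a second persistent mode in nonuniform angular distributions. We also obtain the instability condition when $k$ grows with the density, including the shift of its threshold by matter.

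## I. INTRODUCTION

Neutrinos oscillate because they are produced in flavor states that differ from their mass eigenstates. Forward scattering on ordinary matter modifies the oscillations in a well-understood way [1]. Forward scattering on other neutrinos makes the flavor evolution nonlinear and direction dependent [2], so that a dense neutrino gas can transform collectively. The onset of such transformations is determined by linear stability analysis [3].

In the spherical Bulb model of a supernova, collective oscillations are suppressed at large matter or neutrino density [4]. The Line model was introduced to study what happens without spatial symmetry. With two neutrino beams, a mode of transverse wave number $k$ is unstable around a density that grows as $\sqrt{|k|}$ [5]. For a continuous angular distribution, Abbar, Duan and Shalgar [6] found numerically a window whose two ends appear to grow linearly with $|k|$. They also found that matter can lower the window. Chakraborty, Hansen, Izaguirre and Raffelt [7] studied related models numerically and by asymptotic expansions. They too reported a finite window for each $k$, and argued that in matter the homogeneous mode is the most sensitive test of stability.

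It was later shown that time dependence can compensate the matter effect [8], and general instability conditions were formulated in terms of spectral crossings [9]. Fiorillo and Raffelt [10] found that mass-driven instabilities survive at high density in modes near the light cone, whose wave numbers grow in proportion to the density. The branch structure of such modes and their resonance with the low-energy tail of a continuous spectrum were examined in Ref. [11].

In this paper we show that the stationary, single-energy model of Ref. [6] has modes of *fixed* wavelength that remain unstable at arbitrarily large density. We find all such modes and their growth rates. We then treat the limit in which the wave number is large as well.

## II. THE NEUTRINO LINE MODEL

### A. Equations of motion

Neutrinos and antineutrinos of one energy leave the $x$ axis in the electron flavor and travel in the $x$-$z$ plane at angles $|\vartheta|\le\Theta\equiv\vartheta_{\max}<\pi/2$ to the $z$ axis. They share a normalized angular distribution $g(\vartheta)$. We take $g$ to be even, positive and real analytic on $[-\Theta,\Theta]$, and zero outside. The *uniform* distribution of Ref. [6] is $g=1/(2\Theta)$.

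For two flavors and a small mixing angle, the density matrices obey [6]

$$
i(\cos\vartheta\,\partial_z+\sin\vartheta\,\partial_x)\rho_\vartheta=\frac{\lambda-\eta\omega}{2}[\sigma_3,\rho_\vartheta]+\mu\!\int\! n_{\vartheta'}(\vartheta)\,[\rho_{\vartheta'}-\alpha\bar\rho_{\vartheta'},\rho_\vartheta]\,g(\vartheta')\,d\vartheta', \tag{1}
$$

where $n_{\vartheta'}(\vartheta)=1-\cos(\vartheta-\vartheta')$. The equation for $\bar\rho_\vartheta$ has $\omega\to-\omega$. Here $\omega>0$ is the vacuum frequency, $\lambda\ge0$ the matter potential, $\mu$ the neutrino potential, and $\alpha\in(0,1)$ the ratio of antineutrino to neutrino density. The normal hierarchy (NH) has $\eta=+1$ and the inverted hierarchy (IH) has $\eta=-1$. We write $\varepsilon=1-\alpha$, $\langle F\rangle=\int Fg\,d\vartheta$ and $\bar c=\langle\cos\vartheta\rangle$.

### B. Collective modes in the linear regime

Let the off-diagonal elements be $Q_\vartheta e^{ikx-i\Omega z}$ and $\bar Q_\vartheta e^{ikx-i\Omega z}$. A mode is unstable if $\kappa=\operatorname{Im}\Omega>0$. By symmetry we take $k\ge0$. Define

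$$
\Lambda=\lambda+\varepsilon\mu,\quad X=\frac{\Omega+\varepsilon\mu\bar c}{\Lambda},\quad \xi=\frac k\Lambda,\quad \tau=\frac{\varepsilon\mu}{\Lambda},\quad w=\frac\omega\Lambda . \tag{2}
$$

Linearizing Eq. (1) gives

$$
D_\nu Q=D_{\bar\nu}\bar Q=f\equiv\frac\tau\varepsilon\int n_{\vartheta'}\,(Q_{\vartheta'}-\alpha\bar Q_{\vartheta'})\,g(\vartheta')\,d\vartheta', \tag{3}
$$

$$
D_\nu=D-\eta w,\qquad D_{\bar\nu}=D+\eta w,\qquad D=1+\xi\sin\vartheta-X\cos\vartheta . \tag{4}
$$

The function $f$ has the form $f_0+f_c\cos\vartheta+f_s\sin\vartheta$. On this three-dimensional space we use the bilinear product $f\cdot h=f_0h_0-f_ch_c-f_sh_s$, for which $f\cdot n_{\vartheta'}=f(\vartheta')$. Equation (3) is then equivalent to $B(f,h)=0$ for all $h$, where

$$
B(f,h)=f\cdot h-\frac\tau\varepsilon\Big\langle fh\Big(\frac1{D_\nu}-\frac\alpha{D_{\bar\nu}}\Big)\Big\rangle . \tag{5}
$$

This is the characteristic equation of Ref. [6], written without a choice of basis. The imaginary part of $B(f,f^*)=0$ shows that every unstable mode satisfies

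$$
\big\langle\cos\vartheta\,|f/D_\nu|^2\big\rangle=\alpha\big\langle\cos\vartheta\,|f/D_{\bar\nu}|^2\big\rangle , \tag{6}
$$

which expresses lepton number conservation.

## III. RESULTS IN THE LINEAR REGIME

### A. Asymptotic computation

We let $\mu\to\infty$ along

$$
k=k_0+k_1\mu,\qquad \lambda=\lambda_0+\lambda_1\mu, \tag{7}
$$

with everything else fixed. Then $w\to0$, while $\xi$ and $\tau$ reach limits up to errors $O(w)$. We denote the limits by the same letters, so that $0<\tau\le1$, and we assume $\xi\ne\sin\Theta$. Branch points are always evaluated at the exact parameter values. To find all unstable modes, it suffices to consider sequences of them and pass to convergent subsequences.

The form at $w=0$ is $B_0(f,h)=f\cdot h-\tau\langle fh/D\rangle$, with real $X$ understood as $X+i0$. Its continuum is the range of $u(\vartheta)=(1+\xi\sin\vartheta)/\cos\vartheta$. The special points of the continuum are:

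- the top edge $E_+=u(\Theta)$;
- the edge $E_-=u(-\Theta)$, which is the bottom for $\xi>\sin\Theta$, is an *inner* edge for $0<\xi<\sin\Theta$, and coincides with $E_+$ for $\xi=0$;
- for $\xi<\sin\Theta$, the minimum $E_0=\sqrt{1-\xi^2}$ at $\sin\vartheta_0=-\xi$.

#### 1. Regular points

We first show that unstable frequencies can accumulate only at these special points. If $X$ stays away from the continuum, then $|D_\nu/D_{\bar\nu}|\to1$ uniformly. This contradicts Eq. (6), because $\alpha<1$.

Now write $D=1-r\cos(\vartheta-\phi)$. When $D$ has simple real zeros, $r>1$. Since $D\ge1-r$ and $\tau\le1$,

$$
\Delta\equiv-B_0(D,D)=r^2-1+\tau\langle D\rangle\ge r(r-1)>0 . \tag{8}
$$

If $X$ tends to a regular point of the continuum, then $B\to B_0$, and $B_0$ must have a null vector $f$. The imaginary part of $B_0(f,f^*)=0$ forces $f$ to vanish at each zero of $D$ in $[-\Theta,\Theta]$. If there are two such zeros, then $f\propto D$, which Eq. (8) forbids.

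If there is only one zero $\vartheta_e$, then $f$ lies in the space $V_e=\operatorname{span}(D,n_e)$ of functions vanishing there, where $n_e\equiv n_{\vartheta_e}$. By Eq. (8) we may normalize $f=aD-n_e$. The identity $D-n_e=D'(\vartheta_e)\sin(\vartheta-\vartheta_e)$ shows that $D-n_e$ has the sign of $D$ on $[-\Theta,\Theta]$. Hence $R\equiv n_e/D<1$ there. The condition $B_0(f,n_e)=0$ gives $a=\langle Rn_e\rangle/\langle n_e\rangle<1$. But then

$$
B_0(f,1)=(1-\tau)a+\tau\langle R\rangle-1<0,
$$

so $f$ is not a null vector.

#### 2. Edges

Let $\vartheta_e=\pm\Theta$ and $E=u(\vartheta_e)$. Set $\varsigma=+1$ if this is a local maximum of $u$ on $[-\Theta,\Theta]$, and $\varsigma=-1$ if it is a local minimum. The two species $s=\nu,\bar\nu$ have edges $E^\nu=E-\eta\delta/2$ and $E^{\bar\nu}=E+\eta\delta/2$, where

$$
\delta=\frac{2\omega}{\Lambda\cos\Theta}.
$$

Near $\vartheta_e$, use $X+D_s/\cos\vartheta$ as the integration variable and subtract the value of the numerator at the pole. This gives $\langle fh/D_s\rangle=A_s\ln[\varsigma(X-E^s)]+C_s$, with $A_s$ and $C_s$ analytic in $X$ and in the parameters. Putting $X=E^{\bar\nu}+\varsigma\delta Z$, we obtain

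$$
B(f,h)=-\frac{\varsigma\tau\gamma}{\varepsilon}\,\mathcal L\,f(\vartheta_e)h(\vartheta_e)+B_{\rm reg}(f,h)+O(\chi\ln\chi), \tag{9}
$$

$$
\mathcal L=\ln(Z+\varsigma\eta)-\alpha\ln Z+\varepsilon\ln\delta . \tag{10}
$$

Here $\gamma=g(\Theta)/|D'(\vartheta_e)|$ and $\chi=w+|X-E|$. The finite form $B_{\rm reg}$ equals $B_0$ when either argument is in $V_e$. If the two edges coincide, each contributes a singular term.

Each species' logarithm also carries a real factor $1+O(w)$, which we do not display. This factor cannot remove a divergence, and it is absorbed in the error once the logarithm is known to be $O(\ln\delta)$.

Instability means $0<\varsigma\arg Z<\pi$. We will use three facts.

**(a)** *If $\mathcal L$ stays bounded as $X\to E$, then $Z\to0$.* Otherwise $\operatorname{Re}\mathcal L\le\varepsilon\ln|\delta Z|+O(1)\to-\infty$ along a subsequence.

**(b)** *If $Z\to0$ and $\varsigma\eta=-1$, then $\varsigma\operatorname{Im}\mathcal L\ge\varepsilon\pi-o(1)$.* This follows from $\arg(Z-1)\to\varsigma\pi$.

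**(c)** *If $Z\to0$ and $\varsigma\eta=+1$ at the top or bottom of the continuum, there is no unstable mode with $f$ bounded and $f(\vartheta_e)=1$.* Indeed, $|D_\nu|\gtrsim\delta+\Theta-|\vartheta|$, so the left side of Eq. (6) is $O(1/\delta)$. On the other hand $|D_{\bar\nu}|\lesssim\delta|Z|+|\vartheta-\vartheta_e|$, so the right side is at least of order $1/(\delta|Z|)$.

For $\xi>0$ the edges are distinct. The determinant of $B_0$ on $V_e$ is

$$
\tau\big[\Delta\langle n_e^2/D\rangle-\tau\langle n_e\rangle^2\big].
$$

At the top edge it is negative, because $D\le0$. At a bottom edge it is positive, because $\Delta>\tau\langle D\rangle$ and $\langle n_e\rangle^2\le\langle D\rangle\langle n_e^2/D\rangle$. At an inner edge it has a nonzero imaginary part from the second zero $\vartheta_1$ of $D$.

We can therefore eliminate $V_e$, that is, take the Schur complement. Let $f_*$ satisfy $f_*(\vartheta_e)=1$ and $B_0(f_*,V_e)=0$. The characteristic equation becomes

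$$
\mathcal L=\varepsilon c+o(1),\qquad c=\frac{\varsigma B_{\rm reg}(f_*,f_*)}{\tau\gamma}. \tag{11}
$$

At the top or bottom, $c$ is real. At an inner edge $\varsigma=+1$, and we may replace one $f_*$ by $f_*^*$ because their difference is in $V_e$. Since $|D'|$ is the same at both zeros,

$$
\operatorname{Im}c=-\pi\,\frac{g(\vartheta_1)}{g(\Theta)}\,|f_*(\vartheta_1)|^2\le0 . \tag{12}
$$

Facts (a)–(c) now exclude every single-edge instability except at an inner edge in NH.

#### 3. The minimum

The minima of the two species satisfy $E_0^{\bar\nu}-E_0^\nu=\eta\delta_0$, with $\delta_0\simeq2w/E_0$. A change of variable that makes each minimum exactly quadratic gives

$$
\langle fh/D_s\rangle=A_s(E_0^s-X)^{-1/2}+C_s .
$$

The functions $A_s$ and $C_s$ are analytic, and real for real $X$. At the branch point, $A_s$ is the value of $fh$ at that species' minimum times $\gamma_0[1+O(w)]$, where $\gamma_0=\pi g(\vartheta_0)\sqrt{2/E_0}$.

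Let $V_0$ be the space of functions vanishing at the minimum of the species whose branch point is nearer to $X$. Entries of $B$ with an argument in $V_0$ converge with error $O(\chi^{1/2})$, where now $\chi=w+|X-E_0|$. In the limit $D=n_{\vartheta_0}\ge0$, and $f\cdot f\le0$ for real $f\in V_0$. The matrix $\mathsf G$ of $B_0$ on $V_0$ is therefore negative definite.

Eliminating $V_0$ and putting $X=E_0^{\bar\nu}+\delta_0Z$ gives

$$
\frac{\tau\gamma_0}{\varepsilon\sqrt{\delta_0}}\Big[(-Z-\eta)^{-1/2}-\alpha(-Z)^{-1/2}\Big]=c_0+O(\chi^{1/2}), \tag{13}
$$

again up to factors $1+O(w)$ on the two terms. The real constant on the right is

$$
c_0=1-\tau\mathcal P-\mathbf v^T\mathsf G^{-1}\mathbf v,\qquad 
\mathcal P=\mathrm{PV}\!\int_{-\pi}^{\pi}\frac{g(\vartheta)-g(\vartheta_0)}{1-\cos(\vartheta-\vartheta_0)}\,d\vartheta, \tag{14}
$$

where $\mathbf v$ lists the products $B_0(1,\cdot)$ on a basis of $V_0$. To see that $\mathcal P$ is the regular part of $\langle1/D\rangle$, subtract the constant $g(\vartheta_0)$ over the whole circle. Its integral, $2\pi g(\vartheta_0)(E_0^2-X^2)^{-1/2}$, has no regular part. For the uniform distribution $\mathcal P<0$, and hence $c_0>1$.

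The left side of Eq. (13) is unbounded unless $Z\to Z_*=\eta\alpha^2/(1-\alpha^2)$, the only zero of the bracket. This zero is simple, so by Rouché's theorem exactly one root lies near it.

In IH, $Z_*$ is below both continua. The equation is real there, so the root is real.

In NH the bracket continues from above to $i[(Z+1)^{-1/2}-\alpha Z^{-1/2}]$, whose derivative at $Z_*$ is $i(1-\alpha^2)^{5/2}/(2\alpha^2)$. Therefore

$$
\operatorname{Im}Z=-\frac{2\alpha^2\varepsilon\,c_0\sqrt{\delta_0}}{\tau\gamma_0(1-\alpha^2)^{5/2}}+O(w). \tag{15}
$$

This *central mode* is unstable for $c_0<0$ and not for $c_0>0$.

#### 4. Coupling of the two zeros

It remains to treat $X=E_-$ for $0\le\xi<\sin\Theta$. The zeros of $D$ are then $\vartheta_e=-\Theta$ and $\vartheta_1=-\Theta+2\beta$, where

$$
\tan\beta=\frac{\sin\Theta-\xi}{\cos\Theta},\qquad 
\Delta=\tan^2\beta+\tau\Big[1-\bar c\,\frac{\cos(\Theta-\beta)}{\cos\beta}\Big]. \tag{16}
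$$

Eliminating $D$ alone leaves $\tilde B(f,h)=B_0(f,h)+B_0(f,D)B_0(D,h)/\Delta$. With $n_1\equiv n_{\vartheta_1}$, elementary trigonometry gives

$$
n_en_1=D^2\cos^2\beta,\qquad n_e\cdot n_1=2\sin^2\beta,\qquad n_e+n_1=2\sin^2\beta+2D\cos^2\beta,
$$

$$
\langle n_e\rangle\langle n_1\rangle=\langle D\rangle^2\cos^2\beta+(1-\bar c^2)\sin^2\beta .
$$

Using these with $B_0(n_j,D)=-\tau\langle n_j\rangle$, we find

$$
\tilde B(n_e,n_1)=N\sin^2\beta,\qquad N=1+\frac{\tan^2\beta+\tau^2(1-\bar c^2)}{\Delta}>1 . \tag{17}
$$

The two resonant directions are thus coupled at every matter density.

### B. Flavor instabilities at fixed wave number

For fixed $k$ we have $\xi\to0$ and $\beta=\Theta$. The two edges merge on the scale of $\Lambda$, but they remain separated by $K\delta$, where

$$
K=\frac{|k|\sin\Theta}{\omega}.
$$

Both have $\varsigma=+1$ and $\gamma=g(\Theta)\cot\Theta$. Their variables $Z_\pm$ in Eq. (10) obey $Z_+=Z_--K$.

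We use the basis $D$ and $h_\pm=n_{\mp\Theta}/(2\sin^2\Theta)$, so that $h_\pm$ equals 1 at $\pm\Theta$ and 0 at the other edge. After $D$ is eliminated, the matrix of $B$ is

$$
-\frac{\tau\gamma}{\varepsilon}\begin{pmatrix}\mathcal L_+-\varepsilon p&-\varepsilon q\\-\varepsilon q&\mathcal L_--\varepsilon p\end{pmatrix}+O(\chi\ln\chi),\qquad q=\frac{N}{2\tau g(\Theta)\sin2\Theta}>0, \tag{18}
$$

with $p$ a real constant.

The constant $p$ follows by summing the four entries at $w=0$. Since $h_++h_-=1+D\cot^2\Theta$, the sum is $\tilde B(1,1)=1-\tau\langle1/D\rangle+(1-\tau)^2/\Delta$. For uniform $g$, direct integration gives $\langle1/D\rangle=2\gamma\ln[(X-E)/(2\tan^2\Theta)]+o(1)$, and so

$$
p=\ln(2\tan^2\Theta)+\frac{\Theta\tan\Theta}{\tau}\Big[1+\frac{(1-\tau)^2}{\Delta}\Big]-q . \tag{19}
$$

For $K=0$, Eq. (18) requires $\mathcal L_\pm=\varepsilon(p\pm q)+o(1)$ for one of the two signs. Facts (a)–(c) exclude an instability.

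For $K>0$, one diagonal entry must stay bounded along a subsequence, so the corresponding $Z_\pm\to0$ by (a). The other entry then diverges, and the bounded one must tend to zero. Fact (b) excludes IH, and fact (c) excludes $Z_+\to0$ in NH.

The remaining case is NH with $Z\equiv Z_-\to0$ and $\mathcal L_-\to\varepsilon p$. This implies $|Z|\asymp\delta^{\varepsilon/\alpha}$ and $\arg Z\to0$. The errors are then power laws. For any $0<b<\min(1,\varepsilon/\alpha)$,

$$
-\alpha\ln Z+\varepsilon(\ln\delta-p)=\frac{\varepsilon^2q^2}{\mathcal L_+-\varepsilon p}+O(\delta^b). \tag{20}
$$

If $K\le1$, then $\operatorname{Im}\mathcal L_+\to-\alpha\pi$ and $|\mathcal L_+|\asymp|\ln\delta|$. The imaginary part of Eq. (20) gives $\arg Z<0$, so there is no unstable root.

If $K>1$, then $\mathcal L_+-\varepsilon p=\varepsilon\ell+O(\delta^b)$, where

$$
\ell=\ln\delta-p+\frac{\ln(K-1)-\alpha\ln K}{\varepsilon}+i\pi .
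$$

Equation (20) becomes

$$
\ln Z=\zeta+O(\delta^b),\qquad \zeta=\frac\varepsilon\alpha\Big(\ln\delta-p-\frac{q^2}{\ell}\Big),\qquad \operatorname{Im}\zeta=\frac{\pi\varepsilon q^2}{\alpha|\ell|^2}>0 . \tag{21}
$$

For small $\delta$, the disk $|\ln Z-\zeta|\le\delta^{b/2}$ lies in the strip $0<\arg Z<\pi$, and the error estimates hold uniformly on it. By Rouché's theorem it contains exactly one root. Equation (21) shows that every unstable root near the edges lies in this disk. We call this root the *edge mode*.

For the central mode at $\xi=0$, the odd function in $V_0$ decouples. Equation (14) with $\vartheta_0=0$ reduces to

$$
c_0=1-\tau\mathcal P+\frac{(1-\tau)^2}{\tau(1-\bar c)} . \tag{22}
$$

Together with Sec. III A, this proves our main result.

**Result 1.** *Fix $k$ and let $\lambda=\lambda_0+\lambda_1\mu\ge0$. For all sufficiently large $\mu$, there is no unstable mode in IH. In NH, provided $c_0\ne0$, the unstable modes are exactly the following.*

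*(i) One edge mode if $|k|\sin\vartheta_{\max}>\omega$. Its growth rate is*

$$
\kappa=\frac{2\omega}{\cos\Theta}\operatorname{Im}e^{\zeta}\,\big[1+O(\delta^{b/2})\big]\simeq\frac{2\pi\varepsilon q^2\,\omega}{\alpha\cos\Theta}\,\frac{(\delta e^{-p})^{(1-\alpha)/\alpha}}{\ln^2\delta}. \tag{23}
$$

*(ii) One central mode if $c_0<0$. Its growth rate is*

$$
\kappa\simeq\frac{4\alpha^2\varepsilon\,|c_0|}{\pi\tau g(0)(1-\alpha^2)^{5/2}}\;\omega\sqrt{\frac\omega\Lambda}. \tag{24}
$$

*For the uniform distribution $c_0>0$. A mode is then unstable at all sufficiently large densities if and only if the hierarchy is normal and $|k|\sin\vartheta_{\max}>\omega$.*

Reference [6] uses $\Theta=\pi/6$, $\alpha=0.8$ and $k=m\omega/20$, where $m$ is the moment index. Thus in NH **no moment with $|m|>40$ has a maximum unstable density**. At fixed $\lambda$ we have $q=2\Theta/\sin2\Theta+1/2\approx1.71$ and $p\approx-1.81$, so that

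$$
\kappa\simeq5.3\,\omega\,\frac{(71\,\omega/\mu)^{1/4}}{\ln^2(\mu/\omega)} .
$$

This last form is approached only logarithmically. The first form of Eq. (23) gives $\kappa\approx0.03\,\omega$ for $m=1000$ and $\mu=10^5\omega$. That value is only indicative, since the expansion parameter $|Z|$ is about 0.2 there.

At fixed $\lambda$, the condition for the central mode is

$$
\int_{-\pi}^{\pi}\frac{g(\vartheta)-g(0)}{1-\cos\vartheta}\,d\vartheta>1 . \tag{25}
$$

It has the form of Penrose's criterion for a plasma [12]. It holds, for example, for $g\propto\vartheta^2+g_0$ with small enough $g_0>0$. The existence argument for this mode uses analyticity only near $\vartheta=0$. The central mode therefore needs no sharp edge, and it occurs even at $k=0$.

### C. Flavor instabilities on small scales and matter effect

We now take the uniform distribution and let $k$ grow in proportion to $\mu$, so that $\xi>0$. Since $c_0>1$, only the inner edge in NH can be unstable.

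Write $f_*\propto n_1+n_e/Y$ plus a multiple of $D$, so that $f_*(\vartheta_1)=1/Y$. Orthogonality to $V_e$ gives

$$
Y=-\frac{\tilde B(n_e,n_e)}{\tilde B(n_e,n_1)}=1-\frac{2}{N}\tilde B(n_e,1),
$$

where we used the expression for $n_e+n_1$ above Eq. (17). We also have

$$
\tilde B(n_e,1)=1-\tau\Big\langle\frac{n_e}D\Big\rangle-\frac{\tau(1-\tau)\langle n_e\rangle}{\Delta},\qquad \frac{n_e}{D}=\cos^2\beta+\frac{\sin2\beta}2\cot\frac{\vartheta-\vartheta_1}{2}.
$$

Integration yields

$$
Y=1+\frac2N\left\{\frac{\tau\sin2\beta}{2\Theta}\Big[\ln\frac{\sin(\Theta-\beta)}{\sin\beta}+i\pi\Big]-1+\tau\cos^2\beta+\frac{\tau(1-\tau)(1-\bar c\cos\Theta)}{\Delta}\right\}. \tag{26}
$$

By fact (a), Eq. (11) reads $\ln Z=(\varepsilon/\alpha)(\ln\delta-c)+o(1)$. Equation (12) then gives $\arg Z\to\pi\varepsilon/(\alpha|Y|^2)$. If this limit is less than $\pi$, Rouché's theorem gives one unstable root. If it exceeds $\pi$, there is none.

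**Result 2.** *Take the uniform distribution and the limit (7) with $\xi>0$. Exclude the borderline cases $\xi=\sin\Theta$ and $|Y|^2=(1-\alpha)/\alpha$. For all sufficiently large $\mu$, there is an unstable mode if and only if*

$$
\eta=+1,\qquad \mu>\mu_{\rm th}=\frac{|k|/\sin\Theta-\lambda}{1-\alpha},\qquad |Y|^2>\frac{1-\alpha}{\alpha}. \tag{27}
$$

*Its growth rate is $\kappa\asymp\omega(\omega/\mu)^{(1-\alpha)/\alpha}$.*

Without matter, the last condition is automatic for $\alpha\ge1/2$ and $\Theta\le\pi/6$. To see this, note that at $\tau=1$

$$
Y=1+M(T+i\pi),\qquad M=\frac{\sin2\beta}{N\Theta},\qquad T=\ln\frac{\sin(\Theta-\beta)}{\sin\beta}-\Theta\tan\beta .
$$

Equation (16) gives $\Delta\ge\sec\beta(\sec\beta-\bar c)$, so that $N<3$ and $M>0.55\,\beta/\Theta$. We have $|Y|^2-1=M[2T+M(T^2+\pi^2)]$, and there are three cases:

- For $\beta\ge0.6\,\Theta$, $|Y|\ge\pi M>1$.
- For $\beta\le0.4\,\Theta$, $T>0.38-0.18>0$.
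- In between, $T>-0.41-0.18$ and $\pi^2M>2.1$.

In each case $|Y|>1$. For the parameters of Ref. [6], every fixed ratio $\mu/|k|>10$ is therefore unstable in NH at large $|k|$.

Matter has two effects. At fixed $\beta$, $Y\to0$ as $\tau\to0$, so enough matter stabilizes any given value of $\xi$. At fixed $\tau$, however, $|Y|\to\infty$ as $\xi\to0$, and $Y\to1$ as $\xi\to\sin\Theta$. No finite ratio $\lambda/\mu$ stabilizes all scales.

In particular, for $\alpha>1/2$ and $\mu_{\rm th}>0$, the instability starts immediately above $\mu_{\rm th}$. Matter lowers this threshold by exactly $\lambda/(1-\alpha)$. This is an analytic counterpart of the downward shift seen in Ref. [6].

### D. Weakly coupled modes

Result 2 leaves no unstable range of ratios $\mu/|k|$ in IH, although Ref. [6] found an unstable band in both hierarchies. To locate such a band, fix $\lambda$, take the uniform distribution, and let $k\to\infty$ with

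$$
t=\frac{\varepsilon\mu}{k}\to0,\qquad t\sqrt{\ln(k/\omega)}\to y\in(0,\infty].
$$

We divide by $k$ instead of $\Lambda$ in Eq. (2), so that $t$ replaces $\tau$. Away from the edges, $B$ tends to the nondegenerate product $f\cdot h$, and there are no modes.

At either edge, $D\to\sin(\vartheta-\vartheta_e)/\cos\Theta$ and $\gamma\to\cos\Theta/(2\Theta)$. The relevant entries are

$$
B(D,D)\to-\sec^2\Theta,\qquad B(1,n_e)\to1,\qquad B(n_e,n_e)\simeq\varsigma tJ,
$$

while $B(D,n_e)$ and $B(1,D)$ are $O(t)$. Here

$$
J=\langle n_e^2/|D|\rangle=\gamma\,(-4\ln\cos\Theta-2\sin^2\Theta).
$$

Elimination of $V_e$ gives

$$
\mathcal L=-\frac{\varepsilon y_c^2}{t^2}\,[1+o(1)],\qquad y_c=(\gamma J)^{-1/2}. \tag{28}
$$

Up to $O(\chi\ln\chi)$, the bracket is real and independent of $X$. The real part of Eq. (28) implies $\chi=O(\delta+e^{-C/t^2})$ for some $C>0$. Hence the imaginary part of the right side tends to zero, and

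$$
\ln(Z+\varsigma\eta)-\alpha\ln Z=\varepsilon\big[1-y_c^2/y^2+o(1)\big]\ln(k/\omega)+i\,o(1).
$$

For $y<y_c$, choose the edge with $\varsigma=\eta$. Rouché's theorem in the variable $\ln(Z+1)$ gives a root with $Z\to-1$ and $\varsigma\arg(Z+1)\to\alpha\pi$. This root is unstable.

For $y>y_c$, either $Z\to0$ or $|Z|\to\infty$. The first case is excluded by (b) and (c); the coefficient of $n_e$ in $f$ is $O(1/t)$, which adds only $O(t^{-2})=o(1/\delta)$ to the bound in (c). In the second case $\arg Z\to0$, so $|D_\nu/D_{\bar\nu}|\to1$ uniformly and Eq. (6) fails.

**Result 3.** *In this limit both hierarchies are unstable for $y<y_c$ and stable for $y>y_c$. The band of weakly coupled instabilities ends at*

$$
\mu\simeq\frac{2\Theta}{(1-\alpha)\cos\Theta\,\sqrt{-4\ln\cos\Theta-2\sin^2\Theta}}\;\frac{|k|}{\sqrt{\ln(|k|/\omega)}} . \tag{29}
$$

Over a limited range of $k$, this law is hard to distinguish from a linear one. Asymptotic expansions of this general kind were introduced for related models in Ref. [7].

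## IV. DISCUSSION

We have classified the unstable modes of the multi-angle Line model at large neutrino density. The finite window found in Ref. [6] is not the whole unstable region. In NH, every mode with $|k|\sin\vartheta_{\max}>\omega$ remains unstable however large the density becomes. Because its growth rate decreases slowly to zero, a numerical scan of finite sensitivity will see an apparent upper end.

The edge mode is an example of the negative-energy wave mechanism familiar from plasma physics. The logarithmic singularity near the light cone also drives the modes of Ref. [10]. Here it binds a mode made mostly of antineutrinos at one edge of the angular distribution. This mode resonates with neutrinos near the opposite edge, and losing lepton number to them makes it grow. The condition $|k|\sin\vartheta_{\max}>\omega$ states that such neutrinos exist.

For the uniform distribution, the homogeneous mode is stable at large density while all these modes are unstable, at any fixed $\lambda/\mu$. Homogeneous stability therefore does not imply stability on all scales in the Line model. This does not contradict the supernova calculations of Ref. [7], which have two transverse dimensions and count only growth rates above $10^{-2}\omega$.

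The antineutrino amplitude of the edge mode has an angular width $\delta|Z|\propto(\omega/\mu)^{1/\alpha}$. We expect it to be difficult to separate from the spurious modes of an angle-bin calculation [6,13]. Equations (23) and (24) can serve as analytic tests for such calculations.

Our results are asymptotic, and we have not bounded the density beyond which they apply. We have not treated the borderline cases excluded above or the intermediate limit $\omega\ll|k|\ll\mu$. The proofs assume a single energy, and the edge mode also requires a sharp angular edge. We expect, but have not shown, that smoothing the spectrum or the edge cuts this mode off at a finite density. Finally, the growth rates are below $\omega$ at large density, and the linear analysis does not determine how much flavor is converted. That question requires a nonlinear treatment with realistic spectra and density profiles.
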